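\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Characterization of Borel Line Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

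\begin{abstract}
Anderson and Bernshteyn proved that the obstructions to being a Borel line graph are Beineke's nine finite graphs and the clique graph of the equivalence relation $\E_0$. We give a short proof of this theorem. The idea is to name each vertex of an arbitrary root graph by seven nearby edges. A parity count shows that incidence and equality of named vertices are Borel. As a result, neither a Borel Krausz partition nor Whitney's isomorphism theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

We write $[X]^2$ for the family of two-element subsets of a set $X$. Graphs are simple and may be infinite, so $E(G)\subseteq[V(G)]^2$ for every graph $G$. The subgraph induced by a set $U\subseteq V(G)$ is denoted by $G[U]$. The vertices of \emphd{the line graph} $L(G)$ are the edges of $G$, two of them being adjacent when they have a common end. If $L\cong L(G)$, then $L$ is called \emphd{a line graph} and $G$ is a \emphd{root} of $L$. Line graphs can be recognized by looking at a few vertices at a time.

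\begin{Theorem}[Beineke \cite{Bei}]\label{thm:Beineke}
There is a list of nine finite graphs such that the line graphs are exactly the graphs with no induced subgraph isomorphic to a member of the list.\footnote{The infinite case follows from the finite one by compactness. Indeed, $L$ is a line graph precisely when $V(L)\times\{0,1\}$ carries an equivalence relation in which, for all $x,y\in V(L)$, the number of related pairs $((x,i),(y,j))$ is $2$, $1$, or $0$ according as $x$ and $y$ are equal, adjacent, or neither.}
\end{Theorem}

These nine \emphd{Beineke graphs} are drawn in \cite[Fig.~1]{AB}. Their shapes will not matter here.

Descriptive combinatorics, which goes back to Kechris, Solecki, and Todorcevic \cite{KST}, asks what becomes of such results when all objects are required to be Borel. A graph $G$ is \emphd{Borel} if $V(G)$ is a standard Borel space and $E(G)$ is Borel in $[V(G)]^2$. A Borel graph $L$ is \emphd{a Borel line graph} if there is a Borel isomorphism between $L$ and $L(G)$ for some Borel graph $G$.

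A new obstruction appears in this setting. Let $\C\defeq\{0,1\}^\N$, and write $\alpha\,\E_0\,\beta$ when $\alpha,\beta\in\C$ differ in finitely many places. Let $\K_0$ be the graph on $\C$ in which distinct points are adjacent when they are $\E_0$-equivalent. It is the line graph of a union of disjoint stars, but the centers of these stars cannot be labeled in a Borel way. We say that $L$ \emphd{contains a Borel copy} of $\K_0$ if $L[U]$ is Borel isomorphic to $\K_0$ for some Borel set $U\subseteq V(L)$. Our purpose is to give a short proof of the following result.

\begin{Theorem}[{Anderson--Bernshteyn \cite[Theorem 1.3]{AB}}]\label{thm:main}
The following are equivalent for every Borel graph $L$:
\begin{enumerate}
\item $L$ is a Borel line graph;
\item $L$ has no induced Beineke graph and contains no Borel copy of $\K_0$.
\end{enumerate}
\end{Theorem}

The proof in \cite{AB}, the only earlier one we know, has three stages. The first constructs a Borel Krausz partition of $E(L)$, that is, a partition into cliques with at most two cliques at each vertex. This takes Whitney's isomorphism theorem \cite{Whi} with its exceptional graphs, analytic separation, and the invariant version of analytic separation. The second stage turns a smooth partition into a Borel root through six further rounds of separation. The third finds $\K_0$ when the partition is nonsmooth, using the $\E_0$-dichotomy twice.

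The work in the first two stages comes from letting an edge of $L$ stand for a vertex of the root, namely the common end of its two members. To decide whether two edges of $L$ stand for the same vertex, one has to quantify over the rest of $L$, and this leads out of the Borel sets. Moreover, the leaves of the root are not represented at all. We instead name a vertex of the root by \emph{seven} nearby edges. A name then carries enough information to decide, without quantifiers, which edges pass through the named vertex, so the first stage disappears. Both ends of an edge receive names, leaves included, so in the smooth case the root can be read off directly on all components with at least seven vertices. Analytic separation is used only twice, inside one standard lemma, to split off the remaining components.

Several ingredients are borrowed. From \cite{AB} we take the use of the $\E_0$-dichotomy as the dividing line, the attention to connected subgraphs on seven vertices (their ``nice'' subgraphs), the treatment of finite components, and the Baire category strategy for the nonsmooth case. Our parity count is the odd triangle test of van Rooij and Wilf \cite{vRW}, which also underlies Jung's proof of Whitney's theorem \cite{Jun}. The further results of \cite{AB} on Borel Krausz partitions are neither used nor reproved.

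We collect the general tools in \S\ref{sec:tools} and reduce Theorem~\ref{thm:main} to three statements in \S\ref{sec:outline}. These are proved in \S\S\ref{sec:incidence}--\ref{sec:finish}.

\section{Tools from descriptive set theory}\label{sec:tools}

Apart from Theorem~\ref{thm:Beineke} and textbook material from \cite{Kec}, the only result we use without proof is the $\E_0$-dichotomy. In this section, $X$ and $Y$ are standard Borel spaces. Every such space has a Borel linear order, and its subsets of a given finite size form a standard Borel space when identified with increasing tuples. A function whose graph is Borel is a Borel function \cite[14.12]{Kec}.

\begin{Theorem}[{Luzin--Novikov \cite[18.10]{Kec}}]\label{thm:LN}
If $P\subseteq X\times Y$ is Borel and every section $P_x$ is countable, then the projection of $P$ to $X$ is Borel, and $P$ is a countable union of graphs of Borel partial functions. In particular, a countable-to-one Borel map has Borel image, and its domain is covered by countably many Borel sets on which it is injective.
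\end{Theorem}

A set is \emphd{analytic} if it is the image of a Borel set under a Borel map. The separation theorem \cite[14.7]{Kec} says that an analytic set disjoint from a second analytic set has a Borel superset that is still disjoint from it. We need one well-known consequence; see, e.g., \cite[Proposition 1.2]{dRM}.

\begin{Lemma}\label{lem:independent}
Let $H\subseteq X^2$ be Borel and let $A\subseteq X$ be analytic, with $A^2\cap H=\emptyset$. Then there is a Borel set $B\supseteq A$ with $B^2\cap H=\emptyset$.
\end{Lemma}

\begin{proof}
Separate $A$ from the analytic set $\{x:\exists a\in A\ (x,a)\in H\}$ by a Borel set $B_1\supseteq A$. Then $A$ is disjoint from the analytic set $\{y:\exists b\in B_1\ (b,y)\in H\}$, so it is separated from it by a Borel set $B_2\supseteq A$. Take $B\defeq B_1\cap B_2$.
\end{proof}

An equivalence relation $E$ on $X$ is \emphd{smooth} if there is a Borel map $f$ from $X$ to a standard Borel space such that $x\,E\,y\iff f(x)=f(y)$.

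\begin{Theorem}[$\E_0$-dichotomy; Harrington--Kechris--Louveau \cite{HKL}]\label{thm:HKL}
A Borel equivalence relation $E$ on $X$ is nonsmooth if and only if there is a Borel map $\rho\colon\C\to X$ with $\alpha\,\E_0\,\beta\iff\rho(\alpha)\,E\,\rho(\beta)$. In particular, $\E_0$ is nonsmooth.
\end{Theorem}

For a finite binary word $s$, let $N_s\subseteq\C$ be the set of sequences beginning with $s$. A nonmeager Borel subset of $\C$ is comeager in some $N_s$ \cite[8.26]{Kec}. By the Kuratowski--Ulam theorem \cite[8.41]{Kec}, a Borel subset of $\C^2$ with meager vertical sections is meager. The next two facts are also known, and we include their short proofs.

\begin{Lemma}\label{lem:meager}
A Borel set $M\subseteq\C$ that meets each $\E_0$-class in finitely many points is meager.
\end{Lemma}

\begin{proof}
Otherwise $M$ is comeager in some $N_s$. For $n\geq|s|$, the map $\tau_n$ that flips digit $n$ is a homeomorphism of $N_s$. Hence some $\alpha\in N_s$ has $\tau_n(\alpha)\in M$ for all $n\geq|s|$, a contradiction.
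\end{proof}

\begin{Lemma}[{Miller \cite[Proposition 3]{Mil}}]\label{lem:Miller}
For every meager set $R\subseteq\C^2$, there is a continuous injection $\pi\colon\C\to\C$ that sends $\E_0$-equivalent pairs to $\E_0$-equivalent pairs, and all other pairs to pairs outside $R$.
\end{Lemma}

\begin{proof}
Fix symmetric dense open sets $U_0\supseteq U_1\supseteq\cdots$ in $\C^2$ whose intersection misses $R$. Recursively choose distinct words $a_n^0$, $a_n^1$ of equal length so that $N_{sa_n^0}\times N_{ta_n^1}\subseteq U_n$ for all words $s$, $t$ of length $|a_0^0|+\dots+|a_{n-1}^0|$. To do so, start with the words $0$ and $1$ and lengthen them once for each of the finitely many pairs $(s,t)$. The concatenation $\pi(\alpha)\defeq a_0^{\alpha(0)}a_1^{\alpha(1)}\cdots$ is continuous and injective, and it preserves $\E_0$. If $\alpha(n)\neq\beta(n)$, then $(\pi(\alpha),\pi(\beta))\in U_n$. If this happens for infinitely many $n$, then $(\pi(\alpha),\pi(\beta))\notin R$.
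\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

\subsection{Representations and names}

For vertices $x$, $y$ of a graph $L$, let $\ip{x}{y}$ be $2$ if $x=y$, $1$ if they are adjacent, and $0$ otherwise. This function is Borel when $L$ is. A \emphd{representation} of $L$ is a map $\phi\colon V(L)\to[Y]^2$ such that
\[
|\phi(x)\cap\phi(y)|=\ip{x}{y}\qquad\text{for all }x,y\in V(L).
\]
This is the same thing as an isomorphism from $L$ to the line graph of $(Y,\operatorname{im}\phi)$. A representation is injective, so a Borel one has Borel image. Thus \emph{a Borel graph is a Borel line graph exactly when it has a Borel representation}, with $Y$ a standard Borel space.

From now until the final proof of Theorem~\ref{thm:main}, let $L$ be a Borel graph that is a line graph. Fix any root $G$ of $L$, and identify $X\defeq V(L)$ with $E(G)$, so that $\ip{x}{y}=|x\cap y|$. No Borel structure on $V(G)$ is assumed.

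\begin{Definition}[Frames and names]
A \emphd{frame} is a sequence $\bx=(x_1,\dots,x_7)$ of distinct vertices of $L$ that induce a connected subgraph, with $x_1$ adjacent to $x_2$. Let $F\subseteq X^7$ be the Borel set of all frames, and call the elements of $Z\defeq F\times\{0,1\}$ \emphd{names}. Define $v\colon Z\to V(G)$ by
\[
v(\bx,0)\defeq\text{the common end of $x_1$ and $x_2$},\qquad
v(\bx,1)\defeq\text{the other end of $x_1$}.
\]
For $z,z'\in Z$, write $z\approx z'$ if $v(z)=v(z')$.
\end{Definition}

If the component of $x$ in $L$ has at least seven vertices, then $x$ is the first term of a frame: start from $x$ and add one adjacent vertex at a time.

\subsection{Main steps of the proof of Theorem~\ref{thm:main}}

The first step is purely combinatorial.

\begin{Theorem}[Equality of named vertices]\label{thm:Borel}
The equivalence relation $\approx$ is Borel.
\end{Theorem}
\begin{proof}
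See \S\ref{sec:incidence}.
\end{proof}

The $\E_0$-dichotomy therefore applies to $\approx$, and its two alternatives are the ones we want.

\begin{Theorem}[Smooth case]\label{thm:smooth}
If $\approx$ is smooth, then $L$ is a Borel line graph.
\end{Theorem}
\begin{proof}
See \S\ref{sec:smooth}.
\end{proof}

\begin{Theorem}[Nonsmooth case]\label{thm:nonsmooth}
If $\approx$ is nonsmooth, then $L$ contains a Borel copy of $\K_0$.
\end{Theorem}
\begin{proof}
See \S\ref{sec:finish}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Borel}}\label{sec:incidence}

\begin{Theorem*}[\ref{thm:Borel}]
The equivalence relation $\approx$ is Borel.
\end{Theorem*}

\begin{proof}
Let $\bx$ be a frame, and write $x_1=\{u,a\}$ and $x_2=\{u,b\}$, so that $v(\bx,0)=u$ and $v(\bx,1)=a$. We claim that for every $e\in X$,
\begin{equation}\label{eq:parity}
u\in e\iff
\begin{cases}
\ip{x_1}{e}>0,\quad \ip{x_2}{e}>0,\quad\text{and}\\
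\ip{x_1}{x_j}+\ip{x_2}{x_j}+\ip{e}{x_j}\text{ is odd for some }j\leq7.
\end{cases}
\end{equation}
Both sides fail unless $e$ meets $x_1$ and $x_2$, so assume that it does. The sum in \eqref{eq:parity} has the parity of $|U\cap x_j|$, where
\[
U\defeq x_1\mathbin{\triangle}x_2\mathbin{\triangle}e=\{a,b\}\mathbin{\triangle}e.
\]
If $u\notin e$, then $e=\{a,b\}$, so $U$ is empty and all the sums are even. If $u\in e$, then $u\in U$ and $|U|\leq4$. Four vertices span at most six edges, so the connected subgraph of $G$ formed by $x_1,\dots,x_7$ has a vertex outside $U$. It also has the vertex $u$ inside $U$. Hence some $x_j$ has exactly one end in $U$, and \eqref{eq:parity} follows.

Next, $a\in e$ if and only if either $e=x_1$, or $\ip{x_1}{e}=1$ and $u\notin e$. Together with \eqref{eq:parity}, this shows that $\{(z,e)\in Z\times X: v(z)\in e\}$ is Borel. It remains to note that for every name $z$ and frame $\by$,
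\begin{align*}
z\approx(\by,0)&\iff v(z)\in y_1\text{ and }v(z)\in y_2,\\
z\approx(\by,1)&\iff v(z)\in y_1\text{ and }v(z)\notin y_2.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

\begin{Theorem*}[\ref{thm:smooth}]
If $\approx$ is smooth, then $L$ is a Borel line graph.
\end{Theorem*}

\begin{proof}
Let $f\colon Z\to Y$ be a Borel map with $f(z)=f(z')\iff v(z)=v(z')$, and consider the analytic set
\[
A\defeq\bigl\{\bigl(x_1,\{f(\bx,0),f(\bx,1)\}\bigr):\bx\in F\bigr\}\subseteq X\times[Y]^2.
\]
Since $x_1=\{v(\bx,0),v(\bx,1)\}$, any two elements $(x,p)$, $(y,q)$ of $A$, equal or not, satisfy
\begin{equation}\label{eq:rep}
|p\cap q|=\ip{x}{y}.
\end{equation}
By Lemma~\ref{lem:independent}, applied to the set of pairs violating \eqref{eq:rep}, some Borel set $\Phi\supseteq A$ has the same property. When $x=y$, \eqref{eq:rep} forces $p=q$. Thus $\Phi$ is the graph of a function $\phi$, whose domain $B$ is Borel by Theorem~\ref{thm:LN}. By \eqref{eq:rep}, $\phi$ is a Borel representation of $L[B]$. As $\Phi\supseteq A$, the set $B$ contains every component of $L$ with at least seven vertices.

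Let $W$ be the union of the components of $L$ that are not contained in $B$. Each of them has at most six vertices, so the Borel set
\[
P\defeq\{(x,C): x\in C\subseteq X,\ |C|\leq6,\ L[C]\text{ is connected},\ C\not\subseteq B\}
\]
has finite sections $P_x$ and projects onto $W$. For $x\in W$, the largest member of $P_x$ is the component $C_x$ of $x$. By Theorem~\ref{thm:LN}, both $W$ and the map $x\mapsto C_x$ are Borel.

Fix a Borel linear order on $X$. For each of the finitely many line graphs $\Gamma$ on a set $\{1,\dots,n\}$ with $n\leq6$, fix a representation $\psi_\Gamma\colon V(\Gamma)\to[\N]^2$. Given $x\in W$, number the elements of $C_x$ in increasing order. This turns $L[C_x]$ into one of the graphs $\Gamma$ and $x$ into a number $k$, both Borel functions of $x$. Then $\psi(x)\defeq\{C_x\}\times\psi_\Gamma(k)$ defines a Borel representation of $L[W]$.

No edge of $L$ joins $W$ to $X\setminus W\subseteq B$. So $\psi$ on $W$ and $\phi$ on $X\setminus W$, with their target spaces taken to be disjoint, together form a Borel representation of $L$.
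\end{proof}

\section{Finishing the proof}\label{sec:finish}

\begin{Theorem*}[\ref{thm:nonsmooth}]
If $\approx$ is nonsmooth, then $L$ contains a Borel copy of $\K_0$.
\end{Theorem*}

\begin{proof}
By Theorem~\ref{thm:Borel}, we may apply Theorem~\ref{thm:HKL} to $\approx$ and obtain a Borel map $\rho\colon\C\to Z$. Let $v_\alpha\defeq v(\rho(\alpha))$, and let $x_\alpha\in X$ be the first term of the frame in $\rho(\alpha)$. Then $\alpha\mapsto x_\alpha$ is Borel, and
\[
v_\alpha\in x_\alpha,\qquad v_\alpha=v_\beta\iff\alpha\,\E_0\,\beta.
\]
For each $x\in X$, the set $\{\beta:v_\beta\in x\}$ consists of at most two $\E_0$-classes, so it is countable. In particular, $\alpha\mapsto x_\alpha$ is countable-to-one. By Theorem~\ref{thm:LN}, it is injective on some nonmeager Borel set $D$, which is comeager in some $N_s$. Replacing $\rho$ by $\alpha\mapsto\rho(s\alpha)$, we may assume that $D$ is comeager in $\C$.

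We claim that the Borel set
\[
R\defeq\{(\alpha,\beta)\in\C^2:\beta\notin D\text{ or }x_\alpha\cap x_\beta\neq\emptyset\}
\]
is meager. Fix $\alpha$. After discarding $\C\setminus D$ and the countably many $\beta$ with $v_\beta\in x_\alpha$, what is left of the section $R_\alpha$ is the Borel set
\[
M\defeq\{\beta\in D:x_\alpha\cap x_\beta\neq\emptyset,\ v_\beta\notin x_\alpha\}.
\]
If $\beta\in M$, then $x_\beta$ joins $v_\beta$ to one of the two ends of $x_\alpha$. Since $v_\beta$ is constant on $\E_0$-classes and $\beta\mapsto x_\beta$ is injective on $D$, the set $M$ meets each class in at most two points. So $M$ is meager by Lemma~\ref{lem:meager}, and the claim follows from the Kuratowski--Ulam theorem.

Let $\pi$ be given by Lemma~\ref{lem:Miller}, and put $h(\alpha)\defeq x_{\pi(\alpha)}$. If $\alpha$ and $\beta$ are not $\E_0$-equivalent, then $(\pi(\alpha),\pi(\beta))\notin R$, which means that $\pi(\beta)\in D$ and $h(\alpha)\cap h(\beta)=\emptyset$. Every $\beta$ is inequivalent to some $\alpha$, so $\pi$ takes all its values in $D$, and hence $h$ is injective. If $\alpha$ and $\beta$ are distinct and equivalent, then $h(\alpha)$ and $h(\beta)$ are distinct edges through $v_{\pi(\alpha)}=v_{\pi(\beta)}$. Thus $h$ is a Borel isomorphism from $\K_0$ to the subgraph of $L$ induced by the Borel set $h(\C)$.
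\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (2). Then $L$ is a line graph by Theorem~\ref{thm:Beineke}, the relation $\approx$ is smooth by Theorem~\ref{thm:nonsmooth}, and $L$ is a Borel line graph by Theorem~\ref{thm:smooth}.

Now assume (1). By Theorem~\ref{thm:Beineke}, $L$ has no induced Beineke graph. If $L$ contained a Borel copy of $\K_0$, then $\K_0$ would inherit a Borel representation $\phi\colon\C\to[Y]^2$. The pairs $\phi(\beta)$ with $\beta\,\E_0\,\alpha$ form an infinite family in which any two intersect, so they have a unique common point $g(\alpha)$. The map $g$ is Borel, because $\{g(\alpha)\}=\phi(\alpha)\cap\phi(\alpha')$, where $\alpha'$ is $\alpha$ with its first digit flipped. Inequivalent points are represented by disjoint pairs, so $g(\alpha)=g(\beta)\iff\alpha\,\E_0\,\beta$. This is impossible, since $\E_0$ is nonsmooth.
\end{proof}

\begin{thebibliography}{vRW65}

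\bibitem[AB23]{AB}
J.~Anderson and A.~Bernshteyn, \emph{Borel line graphs}, J. Symb. Log.; arXiv:2310.07893 (2023). Numbering refers to the arXiv version.

\bibitem[Bei70]{Bei}
L.~W. Beineke, \emph{Characterizations of derived graphs}, J. Combin. Theory \textbf{9} (1970), 129--135.

\bibitem[dRM21]{dRM}
N.~de Rancourt and B.~D. Miller, \emph{The Feldman--Moore, Glimm--Effros, and Lusin--Novikov theorems over quotients}, arXiv:2105.05374 (2021).

\bibitem[HKL90]{HKL}
L.~A. Harrington, A.~S. Kechris, and A.~Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

\bibitem[Jun66]{Jun}
H.~A. Jung, \emph{Zu einem Isomorphiesatz von H.~Whitney f\"ur Graphen}, Math. Ann. \textbf{164} (1966), 270--271.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Grad. Texts in Math. \textbf{156}, Springer, 1995.

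\bibitem[KST99]{KST}
A.~S. Kechris, S.~Solecki, and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Mil11]{Mil}
B.~D. Miller, \emph{A classical proof of the Kanovei--Zapletal canonization}, in: Set Theory and Its Applications, Contemp. Math. \textbf{533}, Amer. Math. Soc., 2011.

\bibitem[vRW65]{vRW}
A.~C.~M. van Rooij and H.~S. Wilf, \emph{The interchange graph of a finite graph}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 263--269.

\bibitem[Whi32]{Whi}
H.~Whitney, \emph{Congruent graphs and the connectivity of graphs}, Amer. J. Math. \textbf{54} (1932), 150--168.

\end{thebibliography}

\end{document}
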